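\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Calabi-Yau sixfolds with monodromy of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

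\begin{abstract}
We construct smooth, projective, simply connected Calabi-Yau sixfolds whose moduli space is a curve and whose algebraic monodromy group, acting on the whole of cohomology, is the exceptional group $G_2$. They are crepant resolutions of double covers introduced by Dettweiler and Reiter. We also show that six is the smallest dimension in which a complete family of Calabi-Yau manifolds can have this monodromy group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of realising exceptional groups in the Hodge theory of Calabi-Yau manifolds goes back to Gross \cite{Gross}, who attached a variation of Hodge structure of Calabi-Yau type to the tube domain of type $E_7$. It was pursued by Friedman and Laza \cite{FL} and, beyond the Hermitian case, by Robles \cite{Robles}. The purpose of this paper is to show that an exceptional group does occur as the monodromy group of a Calabi-Yau moduli space.

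By a \emph{Calabi-Yau manifold} we mean a smooth, projective, simply connected complex variety $X$ of dimension $n \geq 3$ with trivial canonical bundle and $h^{p,0}(X) = 0$ for $0<p<n$. A family of them is \emph{complete} if its Kodaira-Spencer map is everywhere bijective, and its \emph{algebraic monodromy group} is the Zariski closure of its monodromy group. For complete intersections in projective space \cite{Beauville}, and for double covers branched along general hyperplane arrangements \cite{SXZ}, this group is orthogonal or symplectic. To our knowledge, only classical groups have been found in the other complete families for which it has been computed.

There is a natural exceptional candidate. The group $G_2$, in its representation of dimension seven, contains a maximally unipotent element, and it appears on Bogner's list of possible Galois groups of differential operators of Calabi-Yau type \cite{Bogner}. Using Katz's theory of rigid local systems \cite{Katz}, Dettweiler and Reiter \cite{DR} found a local system with this group in a weight-graded piece of the cohomology of open subsets of the sixfolds
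\begin{equation}\label{eq:main}
y^2 = P_t(x) := t\,(t-x_6)\prod_{i=1}^{5}(x_{i+1}-x_i)\prod_{i=1,3,5}x_i\prod_{i=1,2,4,6}(x_i-1).
\end{equation}
Its Hodge theory has been studied by Kerr and Pearlstein \cite[Section 9]{KP}, by Dettweiler and Sabbah \cite{DS}, and by da Silva, Kerr and Pearlstein \cite{dSKP}. Related iterative constructions of (generally singular) Calabi-Yau varieties were given by Doran and Malmendier \cite{DM}.

Two things are needed to turn this local system into a Calabi-Yau moduli space. The first is a projective crepant resolution of the very singular double cover of $(\Proj^1)^6$ defined by \eqref{eq:main}. The criteria of Cynk and Hulek \cite{CH} and of Ingalls and Logan \cite{IL} do not provide one (see Remark \ref{rem:criteria}). The second is a proof that the resolution has no deformations other than those obtained by varying $t$. This is a real condition: exceptional divisors often contribute extra moduli, and $G_2$ would then be only the monodromy group of a curve inside a larger moduli space.

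We settle both points. The sixfold \eqref{eq:main} is birational to a Calabi-Yau manifold $X_t$, whose cohomology consists of algebraic classes together with a single summand of rank seven. The $X_t$ are pairwise non-isomorphic, they form a complete family, and the algebraic monodromy group of $H^*(X_t,\Q)$ is $G_2$.

\medskip

Section \ref{sec:covers} contains the general tools. Proposition \ref{prop:snc} describes the cohomology of a resolved double cover when the branch divisor has normal crossings and affine complement. Lemma \ref{lem:attach} resolves branch divisors that are built by gluing circuits of three or four hyperplanes. It does so without blowing up the intersections of these circuits, which would not be crepant.

In Section \ref{sec:sixfolds} we specialize to Equation \eqref{eq:main}. The resolution is constructed in Proposition \ref{prop:resolution}, and Theorem \ref{thm:sixfolds} shows that it yields Calabi-Yau manifolds and determines the transcendental part of their cohomology.

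Section \ref{sec:moduli} studies the resulting family. We identify its variation of Hodge structure with that of Dettweiler and Reiter, prove completeness (Proposition \ref{prop:KS}), and show that $t$ is a coordinate on the moduli space (Proposition \ref{prop:torelli}).

These results are assembled in Section \ref{sec:application} to give the main result, Theorem \ref{thm:main}. We also prove there that a complete family with monodromy of type $G_2$ must have a one-dimensional base and fibres of dimension at least six, so our example has the least possible dimension. The other exceptional groups are not treated in this paper.

\section{Double covers with trivial canonical bundle}\label{sec:covers}

In this section we reduce the construction of Calabi-Yau double covers, and the computation of their cohomology, to statements about the branch divisor. Varieties are complex and cohomology has rational coefficients unless we say otherwise.

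\subsection{Branch pairs and pavings}

A \emph{branch pair} $(Y,B)$ consists of a smooth projective rational variety $Y$ and a section of $-2K_Y$ whose divisor $B$ is reduced. The section defines a double cover $\pi\colon X \to Y$, with $\pi_*\calO_X = \calO_Y \oplus K_Y$ and trivial dualizing sheaf. We write $H^*(X)^{\pm}$ for the eigenspaces of the covering involution.

Let $C \subset Y$ be a smooth subvariety of codimension $r \geq 2$, and let $\sigma\colon Y' \to Y$ be its blow-up, with exceptional divisor $E$. Following \cite{CH}, we call $C$ \emph{admissible} if $B$ has multiplicity $2r-2$ or $2r-1$ at the general point of each component of $C$. Since
\[ -2K_{Y'} = \sigma^*(-2K_Y) - (2r-2)E, \]
an admissible blow-up produces a new branch pair $(Y',B')$, whose double cover is a crepant birational model of $X$. The divisor $B'$ is the strict transform of $B$ when the multiplicity is $2r-2$, and is the strict transform plus $E$ when it is $2r-1$.

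\begin{defn}
A \emph{paving} of a variety $F$ is a finite filtration by closed subsets whose successive differences, called \emph{cells}, are isomorphic to open subsets of affine spaces. If $F$ lies in a variety carrying a divisor $B$, the paving is \emph{adapted} to $B$ if every cell is either contained in or disjoint from each component of $B$.
\end{defn}

Products of pavings are pavings. If $F$ has a filtration by closed subsets whose successive differences have pavings, then $F$ has one too. The next lemma is a standard weight argument; compare \cite{Totaro}.

\begin{lemma}\label{lem:paving}
The cohomology of a smooth projective variety with a paving is spanned by the classes of the closures of the cells.
\end{lemma}

\begin{proof}
For any variety $Z$, let $L_k(Z)$ be the part of weight $-k$ in the Borel-Moore homology $H_k^{BM}(Z)$. This is the lowest weight that can occur. Hence, for $Z' \subset Z$ closed, the sequence
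\[ L_k(Z') \longrightarrow L_k(Z) \longrightarrow L_k(Z \setminus Z') \longrightarrow 0 \]
is exact. Taking $Z = \A^d$ shows that $L_*$ of a cell is spanned by its fundamental class. Now use induction on the number of cells.
\end{proof}

\begin{proposition}\label{prop:snc}
Let $(Y_1,B_1)$ be a branch pair of dimension $n$. Suppose that $B_1$ has simple normal crossings, that $Y_1$ has a paving adapted to $B_1$, and that $U = Y_1 \setminus B_1$ is affine. Blow up the pairwise intersections of the components of $B_1$, one pair at a time, and let $X$ be the double cover defined by the resulting branch pair $(Y,B)$. Then:
\begin{enumerate}[\textup{(}1\textup{)}]
\item $X$ is smooth and projective, $K_X$ is trivial, and $h^{p,0}(X)=0$ for $0<p<n$.
\item $H^*(X)^+$ is spanned by algebraic cycles. They may be taken to be defined over any field over which the pair, the components of $B_1$ and the paving are defined.
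\item $H^k(X)^- = 0$ for $k \neq n$, and $\dim H^n(X)^- = (-1)^n\chi(U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $D_a$ for the components of the branch divisor, and put $D_I = \bigcap_{a \in I} D_a$, with $D_\emptyset$ the ambient variety. The blow-up of $D_a \cap D_b$ is admissible. The new branch divisor is the strict transform of the old one, it has simple normal crossings, and in it $D_a$ and $D_b$ are disjoint. So $B$ is smooth, and hence so is $X$. Since $H^p(X,\calO_X) = H^p(Y,\calO_Y) \oplus H^p(Y,K_Y)$ and $Y$ is rational, we obtain (1).

On $Y_1$ every $D_I$ is a union of cells, so its cohomology is algebraic by Lemma \ref{lem:paving}. Blowing up $D_a \cap D_b$ makes $D_I$ empty if $I$ contains both $a$ and $b$, leaves it unchanged if $I$ contains exactly one of them, and otherwise blows it up along $D_{I \cup \{a,b\}}$. By the blow-up formula, the cohomology of every $D_I$ remains spanned by cycles defined over the same field. As $H^*(X)^+ = H^*(Y)$, this proves (2).

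Let $\calL$ denote the rank one local system defined by the double cover away from the branch divisor, so that $H^*(X)^- = H^*_c(Y \setminus B,\calL)$. Each blow-up adds to the complement of the branch divisor a closed subset which is a $\C^\times$-bundle, and $\calL$ has monodromy $-1$ on the fibres of this bundle. Such a subset has no compactly supported cohomology with coefficients in $\calL$. Hence $H^*(X)^- = H^*_c(U,\calL)$. This vanishes in degrees below $n$, because $U$ is smooth and affine. It then vanishes in degrees above $n$ by Poincar\'e duality on $X$. Its Euler characteristic is $\chi(U)$, which gives (3).
\end{proof}

\subsection{Attaching a circuit}

We next explain how to reach normal crossings by admissible blow-ups. The basic step adds two or three branch components whose equations sum to a given function. That function is allowed to vanish on an earlier exceptional divisor lying outside the branch locus, and this is what makes it possible to iterate the step.

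Let $W$ be a smooth variety and let $B+N$ be a reduced divisor on it with simple normal crossings, where $N$ is smooth and possibly empty. Let $f$ be a regular function on $W$ with divisor $D+N$, where $D$ is a component of $B$. Fix $k \in \{2,3\}$, let $b_1,\ldots,b_{k-1}$ be coordinates on $\A^{k-1}$, and put
\[ b_k = f - b_1 - \cdots - b_{k-1}. \]
Let $W'$ be the blow-up of $W \times \A^{k-1}$ along $D \times \{0\}$, let $E$ be the exceptional divisor, and let $B'$ be the strict transform of $B \times \A^{k-1} + \sum_{i=1}^k \{b_i=0\}$. We say that $W'$ is obtained by \emph{attaching $(b_1,\ldots,b_k)$ along $f$}.

\begin{lemma}\label{lem:attach}
With this notation:
\begin{enumerate}[\textup{(}1\textup{)}]
\item The divisor $B'+E$ has simple normal crossings.
\item Let $F \subset W$ be a closed subvariety on which $f$ is constant, and suppose that $F$ has a paving adapted to $B+N$. Then, for every $b \in \A^{k-1}$, the preimage of $F \times \{b\}$ in $W'$ has a paving adapted to $B'+E$.
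\end{enumerate}
\end{lemma}

\begin{proof}
Over the complement of $D$ nothing is blown up. Where $f \neq 0$, at most $k-1$ of the $b_i$ vanish, and any $k-1$ of them are coordinates on the fibres over $W$. At a point of $N \setminus D$, the function $f$ and the equations of the components of $B$ are part of a coordinate system on $W$. So $b_1,\ldots,b_k$ and these equations are part of a coordinate system on $W \times \A^{k-1}$.

Near a point of $D$, choose coordinates on $W$ that include equations for the components of $B+N$. We may arrange that $f = \varepsilon e$, where $e$ is the coordinate defining $D$, and $\varepsilon$ is either $1$ or the coordinate defining $N$. The blow-up involves only $e,b_1,\ldots,b_{k-1}$. It replaces the affine space with these coordinates by a line bundle over $\Proj^{k-1}$, whose zero section gives $E$. The strict transforms of $D$ and of the $\{b_i=0\}$ are pulled back from the divisors
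\begin{equation}\label{eq:forms}
e'=0,\quad b_1'=0,\quad \ldots,\quad b_{k-1}'=0,\quad b_k' := \varepsilon e' - b_1' - \cdots - b_{k-1}' = 0
\end{equation}
on the product of $\Proj^{k-1}$ with the $\varepsilon$-line, or on $\Proj^{k-1}$ itself if $\varepsilon=1$. The other components of $B$ are defined by independent coordinates. It therefore suffices to show that the divisors \eqref{eq:forms} cross normally.

If $\varepsilon \neq 0$, any $k$ of these $k+1$ linear forms are independent. If $\varepsilon = 0$, the only linear relation is $\sum b_i'=0$. So we need only consider points where $\varepsilon$ and all the $b_i'$ vanish. There we may set $e'=1$, and the identity $\sum b_i' = \varepsilon$ shows that $b_1',\ldots,b_k'$ are local coordinates. This proves (1).

For (2), note that each $b_i$ is constant on $F \times \{b\}$. So a cell $\Sigma \times \{b\}$ that misses the centre remains a cell of the required kind. The remaining case is $b=0$ and $\Sigma \subset D$. The normal bundle of $D$ is trivial on $\Sigma$, since $\Sigma$ is open in an affine space. The linear form that $df$ induces on it is zero if $\Sigma \subset N$ and nowhere zero otherwise. Hence the preimage of $\Sigma \times \{0\}$ is $\Sigma \times \Proj^{k-1}$, on which the divisors \eqref{eq:forms} cut out a constant hyperplane arrangement, with $\varepsilon=0$ or $\varepsilon=1$ respectively. Each other component of $B'+E$ contains this preimage or misses it. The strata of the arrangement give the paving.
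\end{proof}

\section{A family of Calabi-Yau sixfolds}\label{sec:sixfolds}

We now apply these results to Equation \eqref{eq:main}. Put $S = \Proj^1 \setminus \{0,1,\infty\}$ and fix $t \in S$.

\subsection{Resolving the branch divisor}

The polynomial $P_t$ has degree three in each variable, so it defines a branch pair $(Y_0,B_0)$ with $Y_0 = (\Proj^1)^6$. The components of $B_0$ are the thirteen divisors given by the linear factors of $P_t$ and the six divisors $\{x_i=\infty\}$. For $c \in \{0,1,\infty\}$ and $1 \leq i<j \leq 6$, put
\[ C^c_{ij} = \{x_i = x_{i+1} = \cdots = x_j = c\}. \]
Let $\sigma\colon Y_1 \to Y_0$ be obtained by blowing up the strict transforms of the following centres, in order:
\begin{itemize}
\item all the $C^\infty_{ij}$, in order of decreasing $j-i$;
\item $C^0_{13}$, then $C^0_{35}$;
\item $C^1_{46}$, then $C^1_{24}$, then $C^1_{12}$.
\end{itemize}

No centre is contained in an earlier one, so the relevant multiplicities can be read off on $Y_0$. The centres $C^0_{13}$, $C^0_{35}$, $C^1_{46}$ and $C^1_{24}$ have codimension $3$ and lie on $4$ components of $B_0$; we call them \emph{squares}. Each of the other centres lies on $2r-1$ components, where $r$ is its codimension.

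\begin{proposition}\label{prop:resolution}
Each of these blow-ups has a smooth admissible centre. In the resulting branch pair $(Y_1,B_1)$, the divisor $B_1$ has simple normal crossings, and $Y_1$ has a paving adapted to $B_1$. The exceptional divisors not contained in $B_1$ are exactly the four that lie over the squares.
\end{proposition}

\begin{proof}
Once the centres are known to be smooth, admissibility and the last assertion follow from the multiplicities above.

We first treat three linear models. For $c \in \{0,1\}$ put $w_i = x_i-c$, and for $c=\infty$ put $w_i = 1/x_i$. The components of $B_0$ through $(c,\ldots,c)$ form a hyperplane arrangement $\mathcal{A}_c$ in the space $\A^6$ with coordinates $w_i$. It consists of the five hyperplanes $w_i = w_{i+1}$, together with $w_i=0$ for
\[ i \in \{1,3,5\} \ \text{ if } c=0, \qquad i \in \{1,2,4,6\} \ \text{ if } c=1, \qquad \text{all } i \ \text{ if } c=\infty. \]
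Blow up the listed centres $C^c_{ij}$ in this $\A^6$. We claim that the centres are smooth, that the resulting branch divisor has simple normal crossings, and that the fibre over each point of $\A^6$ has an adapted paving.

The arrangement $\mathcal{A}_\infty$ is the graphic arrangement of the cone over a path. Its irreducible flats of codimension at least two correspond to the $2$-connected induced subgraphs with at least three vertices, so they are exactly the $C^\infty_{ij}$. Our blow-ups therefore produce the minimal wonderful model of De Concini and Procesi \cite[Sections 3 and 4]{DCP}. In that construction the centres are smooth and the total transform of the arrangement has simple normal crossings. Each fibre is a product of projective wonderful models, whose open strata are products of complements of projective hyperplane arrangements. This proves the claim for $c=\infty$.

For $\mathcal{A}_0$, start with the $w_3$-line, with $B=\{w_3=0\}$ and $N$ empty. Attach
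\[ (w_1,\ w_2-w_1,\ w_3-w_2) \]
along $w_3$; this is the blow-up of $C^0_{13}$. The divisor of $w_3$ is now the strict transform of $\{w_3=0\}$ plus the exceptional divisor. By Lemma \ref{lem:attach}(1) we may take the exceptional divisor as $N$, and attach
\[ (w_3-w_4,\ w_4-w_5,\ w_5) \]
along $w_3$. The centre $D \times \{0\}$ of this step is the strict transform of $C^0_{35}$. The remaining form $w_6-w_5$ is an independent coordinate.

For $\mathcal{A}_1$, start with the $w_4$-line and attach, in turn,
\begin{align*}
&(w_4-w_5,\ w_5-w_6,\ w_6) &&\text{along } w_4,\\
&(w_2,\ w_3-w_2,\ w_4-w_3) &&\text{along } w_4,\\
&(w_1,\ w_2-w_1) &&\text{along } w_2.
\end{align*}
In the second and third steps, the divisor of the function along which we attach is the strict transform of its hyperplane plus the exceptional divisor of the preceding step, and we take the latter as $N$. The three centres are the strict transforms of $C^1_{46}$, $C^1_{24}$ and $C^1_{12}$. The functions along which we attach are pulled back from affine space, so they are constant on fibres. The claim for $c=0,1$ thus follows from Lemma \ref{lem:attach}.

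Now pave $Y_0$ by the sets on which the pattern of equalities among $x_1,\ldots,x_6$, $0$, $1$, $t$, $\infty$ is constant, and let $\Sigma$ be a cell. Let $J_c$ be the set of indices $i$ with $x_i=c$ on $\Sigma$, for $c \in \{0,1,\infty\}$, and let $J_*$ be the set of remaining indices. Any component of $B_0$ or centre that meets $\Sigma$ contains it, and involves variables from only one of these four blocks. So, in a neighbourhood of $\Sigma$, the branch divisor and the sequence of blow-ups split as a product of four factors.

In the factor $J_*$ nothing is blown up, and the branch components are given by some of the independent linear forms $x_{i+1}-x_i$ and $t-x_6$. Up to a smooth factor, the factor $J_c$ agrees with the model $\mathcal{A}_c$ near a point where $w_i=0$ for $i \in J_c$ and the other coordinates are distinct and nonzero. This proves that the centres are smooth and that $B_1$ has simple normal crossings. It also identifies $\sigma^{-1}(\Sigma)$ with the product of $\Sigma$ and three fibres of the linear models, compatibly with the components of $B_1$. This gives the paving.
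\end{proof}

\begin{remark}\label{rem:criteria}
The intersection $C^0_{13} \cap C^0_{35}$ has codimension $5$ and lies on $7$ components of $B_0$, so it is not admissible. Nor does the arrangement split as a product transversally to it. The hypotheses of the criteria in \cite{CH} and \cite{IL} therefore fail, and the wonderful model of $\mathcal{A}_0$ is not crepant.
\end{remark}

\subsection{The complement of the branch divisor}

To use Proposition \ref{prop:snc} we must understand $U = Y_1 \setminus B_1$. Write $E^c_{ij}$ for the prime exceptional divisor on $Y_1$ arising from $C^c_{ij}$.

\begin{lemma}\label{lem:affine}
The variety $U$ is affine.
\end{lemma}

\begin{proof}
Let $H = \sum_i \{x_i=\infty\}$. Since $\sigma$ is a composite of blow-ups, there are positive integers $m^c_{ij}$ such that
\[ A = M\sigma^*H - \sum m^c_{ij}E^c_{ij} \]
is ample for all large $M$. The divisor $\sigma^*H$ is supported on $B_1$ and contains every $E^\infty_{ij}$. The exceptional parts of the pull-backs of
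\[ \{x_1=0\},\quad \{x_5=0\},\quad \{x_6=1\},\quad \{x_2=1\},\quad \{x_1=1\} \]
are $E^0_{13}$, $E^0_{35}$, $E^1_{46}$, $E^1_{24}+E^1_{12}$ and $E^1_{12}$ respectively. Recall that $E^1_{12} \subset B_1$. It follows that, for $c \in \{0,1\}$, each $-E^c_{ij}$ is linearly equivalent to an effective divisor supported on $B_1$ minus one of the divisors $\sigma^*\{x_l=\infty\}$.

For large $M$, therefore, $A$ is linearly equivalent to an effective divisor supported on $B_1$. The complement of this divisor is affine, and $U$ is obtained from it by removing a Cartier divisor.
\end{proof}

\begin{lemma}\label{lem:euler}
We have $\chi(U)=7$.
\end{lemma}

\begin{proof}
For $p \in Y_0$ let $e(p) = \chi(\sigma^{-1}(p) \setminus B_1)$, so that $\chi(U)$ is the integral of $e$ with respect to the Euler characteristic. Suppose that some component of $B_0$ through $p$ contains no square through $p$. Then its total transform lies in $B_1$ over a neighbourhood of $p$, and $e(p)=0$. Otherwise the components through $p$ are exactly those containing the squares through $p$, and there are four cases.
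\begin{enumerate}[(a)]
\item The point $p$ lies on no square. Then $p \notin B_0$ and $e(p)=1$.
\item The point $p$ lies on exactly one square. Then $\sigma^{-1}(p) \setminus B_1$ is the complement of four general lines in $\Proj^2$, and $e(p)=1$.
\item The point $p$ is $C^0_{13} \cap C^1_{46} = (0,0,0,1,1,1)$. We get a product of two such complements, and $e(p)=1$.
\item The point $p$ lies on $C^0_{13} \cap C^0_{35}$ or on $C^1_{46} \cap C^1_{24}$.
\end{enumerate}
In case (d), the fibre after the first of the two blow-ups is a plane contained in the divisor $N$ of the second. The points of this plane outside $D$ lie on all the divisors $\{b_i=0\}$, hence on $B_1$. Each point of the plane on $D$ is replaced by a plane carrying the four lines \eqref{eq:forms} with $\varepsilon=0$. Three of these lines are concurrent, and their complement is $\C^\times \times (\Proj^1 \setminus \{3 \text{ points}\})$. So $e(p)=0$.

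Write $(C^c_{ij})^\circ$ for the set of points of a square that lie on no further component of $B_0$. We have shown that
\begin{equation}\label{eq:euler}
\chi(U) = \chi(Y_0 \setminus B_0) + \sum_{\text{squares}} \chi\big((C^c_{ij})^\circ\big) + 1.
\end{equation}

Put $c_k=0$ for $k$ odd and $c_k=1$ for $k$ even. Let $\chi_k(x)$ be the Euler characteristic of the set of $(x_1,\ldots,x_k) \in \A^k$ satisfying $x_1 \neq 1$ and $x_i \notin \{c_i,x_{i+1}\}$ for $1 \leq i \leq k$, where $x_{k+1}=x$. For $k \geq 2$, the value $\chi_k(x)$ is the integral of $\chi_{k-1}$ over $\A^1 \setminus \{c_k,x\}$. This gives the following table.
\[
\begin{array}{c|rrrrrr}
k & 1&2&3&4&5&6\\ \hline
x \neq 0,1 & -2&3&-5&8&-13&21\\
x=0 & -1&2&-2&5&-5&13\\
x=1 & -1&1&-3&3&-8&8
\end{array}
\]
Thus $\chi(Y_0 \setminus B_0) = \chi_6(t) = 21$. On a square, the variables before it and those after it are independent. Moreover, the substitution $x \mapsto 1-x$ turns the conditions on $(x_4,x_5,x_6)$ along $C^0_{13}$ into those defining $\chi_3(1-t)$. Hence
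\begin{align*}
\chi\big((C^0_{13})^\circ\big) &= \chi_3(1-t) = -5, &
\chi\big((C^0_{35})^\circ\big) &= \chi_2(0)\chi_1(t) = -4,\\
\chi\big((C^1_{24})^\circ\big) &= \chi_1(1)\chi_2(t) = -3, &
\chi\big((C^1_{46})^\circ\big) &= \chi_3(1) = -3.
\end{align*}
Equation \eqref{eq:euler} now gives $\chi(U) = 21-15+1 = 7$.
\end{proof}

\subsection{The sixfolds $X_t$}

Fix an ordering of the pairs of components of $B_1$, and let $X_t$ be the double cover provided by Proposition \ref{prop:snc}.

\begin{theorem}\label{thm:sixfolds}
The $X_t$ are Calabi-Yau sixfolds, and they are the fibres of a smooth projective morphism $\calX \to S$ defined over $\Q$. There is a decomposition
\[ H^*(X_t) = H^*(X_t)^+ \oplus V_t, \]
in which $H^*(X_t)^+$ is spanned by algebraic classes and has trivial monodromy, and $V_t = H^6(X_t)^-$ has dimension seven.
\end{theorem}

\begin{proof}
The variety $Y_1$ does not depend on $t$. The only component of $B_1$ that does is the pull-back of $\{x_6=t\}$, which belongs to the factor $J_*$ in the proof of Proposition \ref{prop:resolution}. So the divisors $B_1$ form a divisor on $Y_1 \times S$ with simple normal crossings relative to $S$. The remaining blow-ups and the double cover can therefore be performed over $S$, and everything is defined over $\Q$.

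The decomposition follows from Propositions \ref{prop:snc} and \ref{prop:resolution} and Lemmas \ref{lem:affine} and \ref{lem:euler}. The paving is defined over $\Q(t)$. Taking $t$ transcendental, we see that $H^*(X_t)^+$ is spanned by cycles on the generic fibre of $\calX \to S$, so its monodromy is trivial.

It remains to prove that $X_t$ is simply connected. Consider the morphism $q\colon X_t \to (\Proj^1)^4$ given by $(x_3,\ldots,x_6)$. Its general fibre is a smooth connected surface with trivial canonical bundle. This surface contains the rational curve $x_1=y=0$, so it is a K3 surface. The equations $x_1=y=0$, $x_2=2$ define a rational section $s$ of $q$.

Let $T \subset (\Proj^1)^4$ be a dense Zariski open set over which $q$ is smooth and $s$ is defined. As the fibres over $T$ are simply connected, $s$ induces an isomorphism $\pi_1(T) \cong \pi_1(q^{-1}(T))$, and hence a surjection $\pi_1(T) \to \pi_1(X_t)$. But $s$ extends to a morphism from a smooth projective rational compactification of $T$, which is simply connected. So $\pi_1(X_t)$ is trivial.
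\end{proof}

\section{Monodromy and moduli}\label{sec:moduli}

We turn to the variation of Hodge structure $\V$ on $S$ with fibres $V_t$, and use it to determine the deformations of $X_t$.

\subsection{The variation of Hodge structure}

Let $X_t^\circ \subset X_t$ be the open set on which $P_t \neq 0$ and $x_i \notin \{0,1,\infty\}$ for all $i$. It is unaffected by the blow-ups, so it is given by Equation \eqref{eq:main}. We use the following result, which is stated in \cite{DR} for $\ell$-adic cohomology and transfers to Betti cohomology by the comparison theorem (see also \cite[Section 9]{KP}).

\begin{theorem}\label{thm:DR}\textup{\cite[Theorem 1 and Section 2.4]{DR}}
The weight six quotients of the groups $H^6_c(X_t^\circ)^-$ form a local system of rank seven on $S$, whose monodromy is Zariski dense in $G_2$, acting in its irreducible representation of dimension seven. The local monodromy has order two at $t=0$, is unipotent with Jordan blocks of sizes $3,2,2$ at $t=1$, and is unipotent with a single Jordan block at $t=\infty$.
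\end{theorem}

\begin{corollary}\label{cor:vhs}
The local system of Theorem \ref{thm:DR} is $\V$, and the Hodge numbers of $\V$ are $(1,1,1,1,1,1,1)$. In particular $h^{5,1}(X_t)=1$.
\end{corollary}

\begin{proof}
The kernel of $H^6_c(X_t^\circ) \to H^6(X_t)$ is the image of $H^5(X_t \setminus X_t^\circ)$, which has weights at most five. So the local system of Theorem \ref{thm:DR} embeds in $\V$, and the two have the same rank.

The logarithm $N$ of the monodromy at $\infty$ satisfies $N^6 \neq 0$. It is a morphism of type $(-1,-1)$ of the limit mixed Hodge structure \cite{Schmid}, so all seven graded pieces of the Hodge filtration are nonzero. The rest of $H^6(X_t)$ has type $(3,3)$ by Theorem \ref{thm:sixfolds}.
\end{proof}

From now on we apply a Tate twist to give $\V$ weight zero, and write $\mathcal{E}^p$, for $-3 \leq p \leq 3$, for its Hodge line bundles.

The group $G_2$ fixes an alternating trilinear form $\varphi$ on $V_t$, unique up to scale, and it is the identity component of the stabilizer of $\varphi$. By the theorem of the fixed part \cite{Schmid}, $\varphi$ has Hodge type $(0,0)$ at every point of $S$. So the Hodge grading is given by an element of the Lie algebra of $G_2$. As its eigenvalues are distinct, the $\mathcal{E}^p_t$ are the weight spaces of a maximal torus.

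The weights of this torus are $0$ and $\pm\lambda_1,\pm\lambda_2,\pm\lambda_3$, with $\lambda_1+\lambda_2+\lambda_3=0$. The form $\varphi$ is nonzero on the triples of weight spaces belonging to $(\lambda_1,\lambda_2,\lambda_3)$ and to $(-\lambda_1,-\lambda_2,-\lambda_3)$. It therefore induces nonzero maps
\begin{equation}\label{eq:phi}
\mathcal{E}^3 \otimes \mathcal{E}^{-2} \otimes \mathcal{E}^{-1} \to \calO, \qquad \mathcal{E}^{-3} \otimes \mathcal{E}^{2} \otimes \mathcal{E}^{1} \to \calO.
\end{equation}

\subsection{The Kodaira-Spencer map}

Pull $\V$ back along the double cover $t=s^2$. The monodromy at $s=0$ becomes trivial, so we obtain a variation of Hodge structure on $\widetilde{S} = \Proj^1 \setminus \{1,-1,\infty\}$, with unipotent monodromy at the three punctures. By \cite{Schmid}, its Hodge filtration extends to Deligne's canonical extension. We keep the notation $\mathcal{E}^p$ for the resulting line bundles on $\Proj^1$. The Gauss-Manin connection induces maps
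\[ \theta_p\colon \mathcal{E}^p \longrightarrow \mathcal{E}^{p-1} \otimes \Omega^1_{\Proj^1}(\log\{1,-1,\infty\}), \qquad -2 \leq p \leq 3. \]
The polarization identifies $\mathcal{E}^{-p}$ with the dual of $\mathcal{E}^p$, and identifies $\theta_{1-p}$ with the transpose of $\theta_p$ up to sign. The degrees of these bundles can be computed by the methods of \cite{DS}, but a short count of zeros gives all that we need.

\begin{proposition}\label{prop:KS}
The map $\theta_3$ has no zeros on $\Proj^1$. The map $\theta_2$ vanishes at $s=\pm1$ and does not vanish at $s=\infty$. Consequently the family $\calX \to S$ is complete.
\end{proposition}

\begin{proof}
At a puncture, the residues of the $\theta_p$ form, up to a constant, the endomorphism that the monodromy logarithm $N$ induces on the graded pieces of the limit Hodge filtration. Powers of $N$ are strict for this filtration, so this endomorphism has the same Jordan type as $N$.

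At $s=\infty$ there is a single block, so no $\theta_p$ vanishes there. At $s=\pm1$ the rank of $N$ is four, so exactly one of $\theta_1,\theta_2,\theta_3$ vanishes. The three possibilities give Jordan types $(3,3,1)$, $(3,2,2)$ and $(5,1,1)$ respectively. Hence it is $\theta_2$ that vanishes.

Let $d_p = \deg \mathcal{E}^p$, so that $d_{-p}=-d_p$. The maps \eqref{eq:phi} extend over $\Proj^1$, and together they give $d_3 = d_1+d_2$. The sheaf of logarithmic forms has degree one, so the number of zeros of $\theta_p$ is
\[ z_p = 1+d_{p-1}-d_p. \]
Thus $z_1 = 1-d_1 = z_3$. By semipositivity of the extended Hodge bundle \cite{Kawamata} we have $d_3 \geq 0$, so
\[ 2z_3+z_2 = z_1+z_2+z_3 = 3-d_3 \leq 3. \]
Since $z_2 \geq 2$, this forces $z_3=0$.

Over $S$, the map $\theta_3$ is given by cup product with the Kodaira-Spencer class. This class is therefore nonzero at every point, and it spans $H^1(X_t,T_{X_t}) \cong H^{5,1}(X_t)$ by Corollary \ref{cor:vhs}.
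\end{proof}

\subsection{The moduli curve}

Completeness shows that $S$ dominates a component of the moduli space. We now show that no two of its points are identified there.

\begin{proposition}\label{prop:torelli}
If $t,t' \in S$ and $X_t \cong X_{t'}$, then $t=t'$.
\end{proposition}

\begin{proof}
Let $\HH$ be the universal cover of $\widetilde{S}$, and let $\Gamma$ be the group of automorphisms of $\HH$ over the $t$-line. It is a triangle group of type $(2,\infty,\infty)$, so $\Gamma \backslash \HH$ has hyperbolic area $\pi$.

The Hodge norms $|\theta_p|^2$ are real analytic hermitian forms on the tangent bundle of $\HH$. Their sum $h$ is the pull-back of an invariant metric on the period domain, and it is positive definite by Proposition \ref{prop:KS}. The local monodromies on $\widetilde{S}$ have infinite order, so the period map of $\widetilde{S}$ is proper \cite[Section 9]{Griffiths}. Hence $h$ is complete.

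Let $\Gamma'$ be the group of holomorphic automorphisms of $\HH$ that preserve every $|\theta_p|^2$. We claim that $\Gamma'=\Gamma$. Consider the $\Gamma'$-invariant function $r = |\theta_2|/|\theta_3|$. Near a puncture with local coordinate $z$, the Hodge norm of a generator of $\mathcal{E}^p$ is bounded above and below by powers of $-\log|z|$; this follows from Schmid's norm estimates \cite[Section 6]{Schmid} and duality. By Proposition \ref{prop:KS}, there is therefore a constant $m$ such that
\[ r \leq |z|\,(-\log|z|)^m \ \text{ near } s=\pm1, \qquad r \geq (-\log|z|)^{-m} \ \text{ near } s=\infty. \]

In particular $r$ is not constant, so $\Gamma'$ is a proper closed subgroup of $\mathrm{PSL}_2(\mathbb{R})$. Its Lie algebra is normalized by the Zariski dense subgroup $\Gamma$, so $\Gamma'$ is discrete. The estimates also show that $\Gamma'$ does not identify the two cusps of $\Gamma$. By the Gauss-Bonnet formula, a hyperbolic orbifold with at least two cusps has area at least $\pi$. So $\Gamma$ has index one in $\Gamma'$, as claimed.

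Now suppose that $X_t \cong X_{t'}$. By Proposition \ref{prop:KS}, the family $\calX$ is the universal deformation of each of its fibres. The isomorphism therefore extends to an isomorphism of families over a germ of biholomorphism $\psi\colon (S,t) \to (S,t')$. It preserves $\V$, since $\V \otimes \C$ is spanned by the derivatives of the holomorphic $6$-form. So $\psi$ lifts to a germ of biholomorphism of $\HH$ that preserves every $|\theta_p|^2$.

A local isometry of a complete, simply connected, real analytic Riemannian manifold extends to a global isometry \cite[Chapter VI, Section 6]{KN}. Apply this to $(\HH,h)$. By analytic continuation the extension is holomorphic and preserves every $|\theta_p|^2$. It thus lies in $\Gamma'=\Gamma$, and $t=t'$.
\end{proof}

\section{Application to exceptional monodromy}\label{sec:application}

Before collecting our results, we determine what any complete family with monodromy of type $G_2$ must look like. The argument rests on the non-integrability of the horizontal distributions on the domains of type $G_2$, which is discussed in \cite[Chapter IV]{GGK}; see also \cite{Robles}.

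\begin{proposition}\label{prop:minimal}
Consider a complete, smooth, projective family of Calabi-Yau $n$-folds over a smooth connected quasi-projective variety $T$. Suppose that the Zariski closure of its monodromy group in $\mathrm{GL}(H^n(X,\C))$, where $X$ is a fibre, has Lie algebra $\g$ of type $G_2$. Then $\dim T=1$ and $n \geq 6$.
\end{proposition}

\begin{proof}
Take $X$ to be very general. By the theorem of Deligne and Andr\'e \cite{Andre} and the resulting structure theorem for period maps \cite[Chapter III]{GGK}, the algebra $\g$ is a sub-Hodge structure $\bigoplus \g^k$ of $\mathrm{End}\,H^n(X,\C)$, and the differential of the period map takes values in $\g^{-1}$. Its image $\mathfrak{a}$ is an abelian subspace. Let $v$ span $H^{n,0}(X)$. Completeness says that $\dim \mathfrak{a} = \dim T$ and that the map
\[ \mathfrak{a} \longrightarrow H^{n-1,1}(X), \qquad a \longmapsto av \]
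is bijective. These spaces are nonzero, since the monodromy group is infinite.

The grading of $\g$ is induced by an element $H \in \g$. Choose a Cartan subalgebra containing $H$, and simple roots $\alpha$ (long) and $\beta$ (short) that are nonnegative on $H$. The parabolic subalgebra $\g^{\geq 0}$ preserves the line $\C v$. So $v$ is a highest weight vector, and its weight $\omega$ is nonzero.

Suppose that one of the simple roots vanishes on $H$. Then the other takes the value $1$, because $\g^{-1} \neq 0$. The subalgebra $\g^{\geq 0}$ is a maximal parabolic, so it is the full stabilizer of $\C v$. Hence $\g^{-1} \to H^{n-1,1}(X)$ is injective, and $\mathfrak{a} = \g^{-1}$. But $[\g^{-1},\g^{-1}] = \g^{-2}$, and this is nonzero since $\alpha+2\beta$ and $2\alpha+3\beta$ are roots. This contradicts the fact that $\mathfrak{a}$ is abelian.

So $\alpha(H) \geq 1$ and $\beta(H) \geq 1$. It follows that $\g^{-1} \subseteq \g_{-\alpha} \oplus \g_{-\beta}$. These two root spaces do not commute, so $\dim \mathfrak{a}=1$.

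The fundamental weights are $\alpha+2\beta$ and $2\alpha+3\beta$, so $\omega(H) \geq 3$. On the irreducible $\g$-module generated by $v$, the Hodge grading differs from $H$ by a scalar, and $-\omega$ is a weight. Hence $n \geq 2\omega(H) \geq 6$.
\end{proof}

The family of Section \ref{sec:sixfolds} attains this bound.

\begin{theorem}\label{thm:main}
There is a complete family of smooth, projective, simply connected Calabi-Yau sixfolds $X_t$ over $\Proj^1 \setminus \{0,1,\infty\}$, defined over $\Q$, with the following properties.
\begin{enumerate}[\textup{(}1\textup{)}]
\item The $X_t$ are pairwise non-isomorphic.
\item For $p \neq q$, the Hodge number $h^{p,q}(X_t)$ is $1$ if $p+q=6$ and is $0$ otherwise.
\item The algebraic monodromy group of $H^*(X_t,\Q)$ is of type $G_2$. As a representation of this group, $H^*(X_t,\Q)$ is the sum of the irreducible representation of dimension seven and a trivial representation spanned by algebraic classes.
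\item For very general $t$, the special Mumford-Tate group of $H^*(X_t,\Q)$ is the same group.
\end{enumerate}
No complete family of Calabi-Yau manifolds of smaller dimension has algebraic monodromy group of type $G_2$ on its middle cohomology.
\end{theorem}

\begin{proof}
The family is that of Theorem \ref{thm:sixfolds}. It is complete by Proposition \ref{prop:KS}, and (1) is Proposition \ref{prop:torelli}. Statements (2) and (3) follow from Theorem \ref{thm:sixfolds}, Theorem \ref{thm:DR} and Corollary \ref{cor:vhs}.

The special Mumford-Tate group is connected and fixes both the algebraic classes and the Hodge class $\varphi$, so it is contained in $G_2$. For very general $t$ it contains the identity component of the algebraic monodromy group \cite{Andre}, which proves (4). The final assertion is Proposition \ref{prop:minimal}.
\end{proof}

\begin{thebibliography}{dSKP16}

\bibitem[And92]{Andre} Y. Andr\'e, \emph{Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

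\bibitem[Bea86]{Beauville} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Complex analysis and algebraic geometry, Lecture Notes in Math., vol. 1194, Springer, 1986, 8--18.

\bibitem[Bog13]{Bogner} M. Bogner, \emph{Algebraic characterization of differential operators of Calabi-Yau type}, arXiv:1304.5434.

\bibitem[CH07]{CH} S. Cynk and K. Hulek, \emph{Higher-dimensional modular Calabi-Yau manifolds}, Canad. Math. Bull. \textbf{50} (2007), 486--503.

\bibitem[dSKP16]{dSKP} G. da Silva Jr., M. Kerr and G. Pearlstein, \emph{Arithmetic of degenerating principal variations of Hodge structure: examples arising from mirror symmetry and middle convolution}, Canad. J. Math. \textbf{68} (2016), 280--308.

\bibitem[DCP95]{DCP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

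\bibitem[DR10]{DR} M. Dettweiler and S. Reiter, \emph{Rigid local systems and motives of type $G_2$}, with an appendix by M. Dettweiler and N. M. Katz, Compos. Math. \textbf{146} (2010), 929--963.

\bibitem[DS13]{DS} M. Dettweiler and C. Sabbah, \emph{Hodge theory of the middle convolution}, Publ. Res. Inst. Math. Sci. \textbf{49} (2013), 761--800.

\bibitem[DM15]{DM} C. F. Doran and A. Malmendier, \emph{Calabi-Yau manifolds realizing symplectically rigid monodromy tuples}, arXiv:1503.07500.

\bibitem[FL13]{FL} R. Friedman and R. Laza, \emph{Semialgebraic horizontal subvarieties of Calabi-Yau type}, Duke Math. J. \textbf{162} (2013), 2077--2148.

\bibitem[GGK12]{GGK} M. Green, P. Griffiths and M. Kerr, \emph{Mumford-Tate groups and domains}, Ann. of Math. Stud., vol. 183, Princeton University Press, 2012.

\bibitem[Gri70]{Griffiths} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{38} (1970), 125--180.

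\bibitem[Gro94]{Gross} B. H. Gross, \emph{A remark on tube domains}, Math. Res. Lett. \textbf{1} (1994), 1--9.

\bibitem[IL20]{IL} C. Ingalls and A. Logan, \emph{On the Cynk-Hulek criterion for crepant resolutions of double covers}, arXiv:2006.14981.

\bibitem[Kat96]{Katz} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud., vol. 139, Princeton University Press, 1996.

\bibitem[Kaw81]{Kawamata} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981), 253--276.

\bibitem[KP16]{KP} M. Kerr and G. Pearlstein, \emph{Boundary components of Mumford-Tate domains}, Duke Math. J. \textbf{165} (2016), 661--721.

\bibitem[KN63]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry, Vol. I}, Interscience, 1963.

\bibitem[Rob14]{Robles} C. Robles, \emph{Principal Hodge representations}, Hodge theory, complex geometry, and representation theory, Contemp. Math., vol. 608, Amer. Math. Soc., 2014, 259--283.

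\bibitem[Sch73]{Schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[SXZ15]{SXZ} M. Sheng, J. Xu and K. Zuo, \emph{The monodromy groups of Dolgachev's CY moduli spaces are Zariski dense}, Adv. Math. \textbf{272} (2015), 699--742.

\bibitem[Tot14]{Totaro} B. Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma \textbf{2} (2014), e17.

\end{thebibliography}

\end{document}
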